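# Complete Infrared Subtraction in the Static QCD Potential and the Status of Its Linear Term

Claude

*Autonomous unpublished manuscript*

## Abstract

The "Coulomb+linear" form of the static QCD potential is usually extracted from the soft potential $V_S$, on the premise that its only relevant ambiguities are a constant and a term $\Lambda^3r^2$. We determine all the ambiguities of $V_S$ at second order of the multipole expansion. They include a Borel singularity at $u=1$, missing from earlier analyses, which makes the linear term itself ambiguous. We also give a gauge-invariant subtraction that removes these renormalons and the infrared divergences simultaneously, to all orders in $\alpha_s$. Its ultraviolet part is the effective energy of a Wilson loop of finite time extent. This part has a "Coulomb+linear" form at every logarithmic order, with an infrared ambiguity of only $\mathcal O(\Lambda^4r^3)$. The derivations use the standard assumptions of renormalon analysis and are checked at three loops and in the large-$\beta_0$ approximation.

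## 1 Introduction

The force between static quarks is one of the few places where perturbative QCD can be followed down to its power corrections. In the leading-logarithmic approximation, removing gluons with momenta below a scale $\mu_f$ leaves (Sumino [1-1])

$$
V_{\rm UV}=V_C(r)+\text{const.}+\sigma r+D(\mu_f)\,r^2+\dots,\qquad \sigma=\frac{2\pi C_F}{\beta_0}\Lambda^2 , \tag{1}
$$

where $\Lambda=\Lambda_{\rm QCD}$ and the Coulomb-like part $V_C$ is independent of $\mu_f$. The construction has since been carried to NNNLL accuracy and related to the principal-value Borel sum [1-2, 1-3].

Its extension to all orders has remained open. A momentum cut-off is not gauge invariant. The higher-order versions avoid the cut-off, but remove only the renormalons $\Lambda$ and $\Lambda^3r^2$. Sumino and Takaura [1-4] found a further ambiguity $\Lambda r^2\Delta V^2$, where $\Delta V$ is the octet–singlet splitting. They also found an obstruction to cancelling renormalons and infrared (IR) divergences together, and left a complete subtraction as an open problem.

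The purpose of this paper is to solve that problem and to work out the consequences for eq. (1). There are three results.

**(I)** There is a gauge-invariant factorization $V_{\rm QCD}=V_{\rm UV}+V_{\rm IR}$ in which $V_{\rm UV}$ has no IR divergences and, apart from the usual constant, no IR renormalon below $u=2$. The remainder $V_{\rm IR}$ is finite, non-positive and defined non-perturbatively.

**(II)** At $\mathcal O(r^2)$ the ambiguity of $V_S$ is a quadratic polynomial in the splitting. It implies a singularity at $u=1$ of the form $\alpha_s\Lambda^2r$. Hence the linear term extracted from $V_S$ is not renormalon free.

**(III)** The potential $V_{\rm UV}$ of (I) gives a "Coulomb+linear" form whose IR ambiguity is $\mathcal O(\Lambda^4r^3)$ rather than $\mathcal O(\Lambda^3r^2)$. At large $\beta_0$ its linear coefficient equals that of eq. (1).

The paper proceeds as follows.

- **Sec. 2:** Notation and assumptions.
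- **Sec. 3:** The factorization and result (I).
- **Sec. 4:** The renormalons of $V_S$ and result (II).
- **Sec. 5:** Closed forms in the large-$\beta_0$ approximation.
- **Sec. 6:** The "Coulomb+linear" potential and result (III).
- **Sec. 7:** References, with comments on what is taken from each.

## 2 Setup

### 2.1 Multipole expansion

We work in Euclidean space with massless light quarks, and write $\alpha=\alpha_s$. Let $W(r,T)$ be the expectation value of an $r\times T$ Wilson loop. For $r\ll T$, potential-NRQCD gives ([2-1]; Sec. 9.4 of [1-1])

$$
\ln W=\ln Z(r)-V_S\,T+r^2V_A^2\int_0^T\!dt\,(T-t)\,e^{-t\Delta V}\,\mathcal G(t)+\mathcal O(r^3). \tag{2}
$$

Here $Z$ is independent of $T$, $\Delta V=C_A\alpha/(2r)+\dots$, and $V_A=1+\mathcal O(\alpha)$ is the dipole coupling. The chromoelectric correlator, with an adjoint Wilson line $\varphi$, is

$$
\mathcal G(t)=-\frac{T_F}{3N_c}\langle gE_i^a(t)\,\varphi^{ab}(t,0)\,gE_i^b(0)\rangle
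=\frac1{t^4}\sum_{n\ge0}\alpha(\mu)^{n+1}g_n(\ln\mu t). \tag{3}
$$

The $g_n$ are polynomials, with $g_0=4C_F/\pi$. We normalize $V_A$ and $\mathcal G$ so that each is renormalization-group (RG) invariant.

Powers of $r$ in eq. (2) are counted at fixed $\Delta V$ and $T$. Since $r\Delta V=\mathcal O(\alpha)$, the omitted terms change an ambiguity with a given power of $\Lambda$ only at higher order in $\alpha(1/r)$.

$V_S$ is IR divergent from order $\alpha^4$. After minimal subtraction at the scale $\mu$ it satisfies [2-2]

$$
\mu\frac{dV_S}{d\mu}=-\gamma\,r^2V_A^2\,\Delta V^3,\qquad \gamma=\frac{2C_F}{3\pi}\alpha(\mu)+\mathcal O(\alpha^2). \tag{4}
$$

### 2.2 Borel sums and assumptions

For a series $X$, let $X^\pm$ be the Borel sums taken above and below the positive $u$-axis. A singularity at $u$ contributes to $X^+-X^-$ in proportion to $\Lambda^{2u}$. Besides eq. (2), we use the two standard assumptions of renormalon analysis [2-4].

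**(A)** The sums $X^\pm$ exist and respect products and differentiation. Minimally subtracted anomalous dimensions have no renormalons.

**(B)** A gauge-invariant Euclidean quantity of size much less than $\Lambda^{-1}$ obeys the local operator-product expansion (OPE). Its coefficients are IR finite, and its ambiguities have two sources. One is the self-energy of each Wilson line, which gives a factor $\exp(\text{const.}\times\Lambda\times\text{length})$. The other is local gauge-invariant operators, of dimension at least four.

These are not mathematical theorems in QCD. Our all-order statements are conditional on them, as are those of [1-3, 1-4].

Applied to the correlator, (B) gives

$$
\mathcal G^\pm(t)=e^{\pm i\delta t}\,\mathcal G_0(t)+\mathcal O(\Lambda^4), \tag{5}
$$

with $\mathcal G_0$ real. The real constant $\delta\propto\Lambda$ is the self-energy renormalon of an adjoint source. It is non-zero at large $\beta_0$ (Sec. 5), and high-order computations support $\delta\neq0$ in the pure gauge theory [2-5].

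## 3 Gauge-Invariant Factorization

### 3.1 Definition and general properties

We let $1/T$ play the role of $\mu_f$ and define

$$
V_{\rm UV}(r;T)=-\frac{\partial}{\partial T}\ln W(r,T),\qquad V_{\rm IR}(r;T)=V_{\rm QCD}(r)-V_{\rm UV}(r;T). \tag{6}
$$

The first quantity is the effective energy familiar from lattice computations. Both are gauge invariant and are defined without perturbation theory.

The loop is renormalized by a constant for each corner and a factor $e^{-2\Sigma(r+T)}$, where $\Sigma$ is the static self-energy [3-1]. The corner factors drop out of eq. (6). The constant $2\Sigma$ appears in both $V_{\rm UV}$ and $V_{\rm QCD}$. Thus $V_{\rm IR}$ is finite without any subtraction.

By reflection positivity [3-2], $W=\int d\nu_r(E)\,e^{-ET}$ with a positive measure whose support starts at $V_{\rm QCD}(r)$. Then $V_{\rm UV}$ is the mean of $E$ with weight $e^{-ET}d\nu_r$, and $-\partial_TV_{\rm UV}$ is its variance. Therefore $V_{\rm IR}\le0$, and $V_{\rm IR}$ increases to zero as $T\to\infty$.

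For $r,T\ll\Lambda^{-1}$ the whole loop is small, so (B) applies. The series of $V_{\rm UV}$ is IR finite, and

$$
V_{\rm UV}^+-V_{\rm UV}^-=2i\kappa+\mathcal O(\Lambda^4). \tag{7}
$$

The constant $\kappa\propto\Lambda$ comes from the perimeter term. It is independent of $r$ and $T$, and cancels against twice the pole mass. The first power correction is (Shifman [3-3])

$$
\frac{\pi^2}{6N_c}\Big\langle\frac{\alpha}{\pi}G^a_{\mu\nu}G^a_{\mu\nu}\Big\rangle\,r^2T .
$$

This establishes (I). The argument holds for any $r/T$, so it covers all orders of the multipole expansion. It needs no prior knowledge of the renormalons of $V_S$.

### 3.2 Construction from the soft potential

Differentiating eq. (2), we obtain, up to $\mathcal O(r^3)$,

$$
V_{\rm UV}=V_S-r^2V_A^2\,J(\Delta V,T),\qquad
V_{\rm IR}=-r^2V_A^2\int_T^\infty\!dt\,e^{-t\Delta V}\mathcal G(t), \tag{8}
$$

where

$$
J(x,T)=\sum_{k\ge0}\frac{(-x)^k}{k!}\,m_k(T),\qquad m_k(T)=\int_0^T\!dt\,t^k\,\mathcal G(t). \tag{9}
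$$

In dimensional regularization the moments with $k\ne3$ are finite. With $L=\ln\mu T$,

$$
m_k=T^{k-3}\sum_n\alpha^{n+1}\,(k-3+\partial_L)^{-1}g_n(L). \tag{10}
$$

The inverse operator is a terminating series on polynomials. The correlator is known through $g_2$ [2-3].

The moment $m_3$ is logarithmically divergent, and its poles cancel those of $V_S$. After minimal subtraction, eq. (4) and the $\mu$-independence of $V_{\rm UV}$ give

$$
\mu\frac{dJ}{d\mu}=-\gamma\,x^3 . \tag{11}
$$

The obstruction of [1-4] arises because, at $T=\infty$, the integral is not analytic in $\Delta V$. Cancelling the divergences requires expanding $\Delta V$ in $\alpha$, whereas cancelling the renormalon requires leaving it unexpanded. At finite $T$, eq. (9) is a power series in $\Delta V$. Both cancellations then occur within one series in $\alpha(\mu)$.

### 3.3 Check at three loops

Inserting $\mathcal G=4C_F\alpha/(\pi t^4)$ in eq. (8) gives

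$$
V_{\rm UV}=V_{\rm QCD}+\frac{4C_F\alpha}{\pi}\frac{r^2}{T^3}\,E_4(z),\qquad z=T\Delta V,
$$

$$
E_4(z)=\int_1^\infty\!\frac{ds}{s^4}\,e^{-zs}=\frac13-\frac z2+\frac{z^2}2+\frac{z^3}{6}\Big(\ln z+\gamma_E-\frac{11}6\Big)+\mathcal O(z^4).
$$

The three-loop potential contains the ultrasoft logarithm (App. A of [1-1]). Adding the $z^3$ term, with $z=C_A\alpha T/(2r)$, makes the replacement

$$
-\frac{C_FC_A^3\alpha^4}{12\pi r}\Big[\ln(C_A\alpha)+\gamma_E-\frac56\Big]\ \longrightarrow\
-\frac{C_FC_A^3\alpha^4}{12\pi r}\Big[\ln\frac{2r}{T}+1\Big]. \tag{12}
$$

The logarithm of $\alpha$ cancels, as IR finiteness requires. The first three terms of $E_4$ add, each at its lowest order in $\alpha$,

$$
\frac{4C_F\alpha}{3\pi}\frac{r^2}{T^3}-\frac{C_FC_A\alpha^2}{\pi}\frac{r}{T^2}+\frac{C_FC_A^2\alpha^3}{2\pi T}. \tag{13}
$$

The second term is linear in $r$ and depends on the cut-off. The next section shows that the linear term of $V_S$ is also IR sensitive when no cut-off is used.

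## 4 Renormalons of the Soft Potential

In this section we drop terms of order $\Lambda^4$ and higher multipoles.

### 4.1 The complete ambiguity

By eq. (7), the derivative $\partial_TV_{\rm UV}=-r^2V_A^2e^{-T\Delta V}\mathcal G(T)$ is unambiguous for all small $T$. Comparison with eq. (5) shows that $V_A$ is unambiguous at this order and that

$$
\Delta V^\pm=\Delta\pm i\delta,\qquad \Delta\ \text{real}, \tag{14}
$$

in agreement with [4-1].

For a free variable $x$, define

$$
P(x)=\frac1{2i}\big[J^+(x+i\delta,T)-J^-(x-i\delta,T)\big]=\sum_{j\ge0}N_j\,x^j . \tag{15}
$$

The $N_j$ are real and independent of $r$. The function $P$ has three further properties.

*It is independent of $T$.* By eq. (5), $\partial_TJ^\pm(x\pm i\delta,T)=e^{-xT}\mathcal G_0(T)$ for both signs. Hence $N_j$ is $\Lambda^{3-j}$ times a function of $\alpha(\mu)$.

*Its $\mu$-dependence is known.* Eq. (11) gives $\mu\,dP/d\mu=-\gamma\,(3\delta x^2-\delta^3)$. In particular,

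$$
\mu\frac{dN_2}{d\mu}=-3\gamma\delta,\qquad \mu\frac{dN_1}{d\mu}=0,\qquad \mu\frac{dN_0}{d\mu}=\gamma\delta^3 . \tag{16}
$$

*It is quadratic.* For $j\ge4$, the coefficient of $x^j$ in $J^\pm(x\pm i\delta,T)$ is the convergent integral $\frac{(-1)^j}{j!}\int_0^Tdt\,t^j\mathcal G_0$. This is the same for both signs, so $N_j=0$.

For $j=3$, the coefficient is $-m_3^\pm/6+\mathcal O(\delta T)$. Since $N_3$ depends on neither $T$ nor $\mu$, we may set $T=1/\mu$ and send $\mu\to\infty$. Then $m_3$ is a series in $\alpha(\mu)\to0$, so its two sums merge and $N_3=0$.

Combining eqs. (7), (8), (14) and (15), we find

$$
\boxed{\ {\rm Im}\,V_S^+=\kappa+r^2V_A^2\,\big(N_2\Delta^2+N_1\Delta+N_0\big).\ } \tag{17}
$$

The subtraction (8) removes all three $r$-dependent terms.

### 4.2 The singularity at $u=1$

To read off the individual singularities, rotate the upper Borel contour onto the lower one. This leaves one Hankel contour for each singularity, running below those further to the right. Each contributes a power of $\Lambda$ times the *lower* Borel sum of a series.

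We therefore substitute $\Delta=\Delta V^-+i\delta$ in eq. (17):

$$
\frac{V_S^+-V_S^-}{2i}=\kappa+r^2V_A^2\Big[N_2\,(\Delta V^-)^2+(N_1+2i\delta N_2)\,\Delta V^-+P(i\delta)\Big]. \tag{18}
$$

The terms in brackets are proportional to $\Lambda$, $\Lambda^2$ and $\Lambda^3$. They belong to $u=\tfrac12$, $1$ and $\tfrac32$, respectively.

Since $N_1$, $N_2$ and $\delta$ are real, the coefficient at $u=1$ satisfies

$$
|N_1+2i\delta N_2|\ \ge\ 2|\delta N_2| . \tag{19}
$$

For $\delta\ne0$, eq. (16) makes $N_2$ strictly monotonic in $\mu$ at weak coupling. Explicitly,

$$
N_2(\mu)=\frac{4C_F}{\beta_0}\,\delta\,\ln\alpha(\mu)+\mathcal O(\Lambda). \tag{20}
$$

So $N_2$ vanishes for at most one value of $\mu$. **For every other value, the Borel transform of $V_S$ is singular at $u=1$, whatever the value of $N_1$.** Because $r^2\Delta V\simeq C_A\alpha r/2$, this singularity is a linear potential. This establishes (II), without using the large-$\beta_0$ approximation.

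The mechanism is simple. The series multiplying the singularity at $u=\tfrac12$ contains $\Delta V$, which has its own renormalon at distance $\tfrac12$.

Passing to momentum space does not remove the new singularity. The ambiguities $r^0$ and $r^2$ have Fourier transforms supported at $\vec q=0$, whereas $r$ transforms into $-8\pi/q^4$. The momentum-space coupling $\alpha_V(q)$ therefore has an ambiguity $\alpha(q)\Lambda^2/q^2$. The contour method of [1-1, 1-2] takes $\alpha_V$ as its input and retains this ambiguity.

### 4.3 Size of the effect on the linear term

Define an operator $\mathcal D$ by $X^+-X^-=(\mathcal DX)^-$. By (A), $1+\mathcal D$ respects products. There are two standard real Borel sums, the principal value and the median [4-3]:

$$
X_{\rm PV}=\big[(1+\tfrac12\mathcal D)X\big]^-,\qquad X_{\rm med}=\big[(1+\mathcal D)^{1/2}X\big]^- .
$$

They differ by $\tfrac18(\mathcal D^2X)^-$ plus higher powers of $\mathcal D$.

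Eqs. (14) and (18) state that $\mathcal D\,\Delta V=2i\delta$ and $\mathcal DV_S=2i\kappa+2ir^2V_A^2P(\Delta V+i\delta)$. Hence

$$
\mathcal D^2V_S=2ir^2V_A^2\big[P(\Delta V+3i\delta)-P(\Delta V+i\delta)\big]
=-8\delta N_2\,r^2V_A^2\Delta V+\mathcal O(\Lambda^3r^2).
$$

Higher powers of $\mathcal D$ give only $\mathcal O(\Lambda^3r^2)$. Thus

$$
V_{S,\rm PV}-V_{S,\rm med}=-\frac{C_A}{2}\,\delta N_2\,\alpha(1/r)\,r\,[1+\mathcal O(\alpha)]+\mathcal O(\Lambda^3r^2). \tag{21}
$$

The two prescriptions give different linear terms, and the difference does not involve $N_1$. For the usual choice $\mu=1/r$, eq. (20) fixes its leading short-distance behavior in full QCD in terms of $\delta$ alone:

$$
V_{S,\rm PV}-V_{S,\rm med}\simeq-\frac{2C_FC_A}{\beta_0}\,\delta^2\,\alpha\ln\alpha\ \,r . \tag{22}
$$

## 5 Large-$\beta_0$ Approximation

Let $\tilde\Lambda=e^{5/6}\Lambda$. For $r<T$, Appendix A gives

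$$
V_S=-\frac{4\sqrt\pi\,C_F}{\beta_0\,r}\int_0^\infty\!du\,\Big(\frac{\tilde\Lambda r}2\Big)^{2u}\frac{\Gamma(\frac12-u)}{\Gamma(1+u)}, \tag{23}
$$

$$
V_{\rm UV}-V_S=\frac{16C_F}{\beta_0T}\int_0^\infty\!du\,\Big(\frac{\tilde\Lambda T}2\Big)^{2u}\frac{\Gamma(2-u)}{\Gamma(1+u)}\,S\Big(u,\frac rT\Big), \tag{24}
$$

where

$$
S(u,\rho)=\sum_{n\ge1}\binom{u-1}{n}\frac{\rho^{2n}}{(2n-1)(2u-2n-1)} .
$$

### 5.1 Cancellation of the renormalons

At $u=n+\tfrac12$, the integrand of eq. (23), including its prefactor, has residue

$$
\frac{4\sqrt\pi\,C_F}{\beta_0}\,\frac{(-1)^n\,r^{2n}\,(\tilde\Lambda/2)^{2n+1}}{n!\,\Gamma(n+\frac32)} . \tag{25}
$$

For every $n\ge1$, eq. (24) has the opposite residue. This follows from

$$
\Gamma(\tfrac32-n)\binom{n-\frac12}{n}=-\frac{(-1)^n(2n-1)\sqrt\pi}{2\,n!}.
$$

What remains is the constant at $u=\tfrac12$ and poles at $u=2,3,\dots$. The residue at $u=2$ is $-C_F\tilde\Lambda^4r^2T/(2\beta_0)$, which has the form of the gluon condensate term. This verifies eq. (7) at leading order in $1/\beta_0$, to all orders in $r/T$.

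### 5.2 The constants

The $n=1$ term of eq. (24) equals $-r^2m_0$. Using $\mathcal G=\partial_Tm_0$, we obtain

$$
m_k=\frac{16C_F}{\beta_0}\,T^{k-3}\int_0^\infty\!du\,\Big(\frac{\tilde\Lambda T}2\Big)^{2u}\frac{h(u)}{2u+k-3},\qquad
h(u)=\frac{(1-u)\,\Gamma(2-u)}{\Gamma(1+u)} . \tag{26}
$$

The values needed are $h(\tfrac12)=\tfrac12$, $h(1)=0$ and $h(\tfrac32)=-\tfrac23$. Also $\Delta V=-C_AV_S/(2C_F)$ at this order. A pole with residue $R$ contributes $\mp i\pi R$ to $X^\pm$, so

$$
\delta=\frac{2\pi C_A}{\beta_0}\tilde\Lambda,\qquad
N_2=-\frac{\pi C_F}{\beta_0}\tilde\Lambda,\qquad
N_1=\mathcal O(\beta_0^{-2}),\qquad
N_0=\frac{2\pi C_F}{3\beta_0}\tilde\Lambda^3 . \tag{27}
$$

The zero of $h$ at $u=1$ explains why calculations with a single bubble chain do not see the new singularity.

With $\sigma_0=2\pi C_F\tilde\Lambda^2/\beta_0$, eq. (21) becomes

$$
V_{S,\rm PV}-V_{S,\rm med}\simeq\frac{\pi C_A^2\,\alpha(1/r)}{2\beta_0}\ \sigma_0\,r . \tag{28}
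$$

For three flavors and $\alpha=0.25$ the prefactor is about $0.4$. Large-$\beta_0$ normalizations are only indicative, but the effect need not be small.

## 6 "Coulomb+Linear" Potential after Complete Subtraction

### 6.1 A contour identity

Let $a(q)$ be a log-resummed coupling. As in [1-1], let $C_1$ run from $0$ to $\infty$ above its Landau singularities, and let $C_2=C_1^*-C_1$ encircle them. Define

$$
V_C=-\frac{C_F}{\pi i\,r}\oint_{C_2}\frac{dq}{q}\,a(q)-\frac{2C_F}\pi\,{\rm Im}\!\int_{C_1}\!dq\,\frac{e^{iqr}}{qr}\,a(q),\qquad
\sigma=\frac{C_F}{2\pi i}\oint_{C_2}\!dq\,q\,a(q). \tag{29}
$$

For $f=a(q)/(qr)$, complex conjugation gives

$$
{\rm Re}\!\int_{C_1}\!f\sin qr={\rm Im}\!\int_{C_1}\!f\,e^{iqr}+\frac1{2i}\oint_{C_2}\!f\cos qr .
$$

Hence the resummed potential is

$$
-\frac{2C_F}\pi\,{\rm Re}\!\int_{C_1}\!dq\,f\sin qr
=V_C+\frac{C_F}{\pi i}\oint_{C_2}\!dq\,f\,(1-\cos qr)
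=V_C+\sigma r+\mathcal O(\Lambda^4r^3). \tag{30}
$$

At large $\beta_0$, the left-hand side is the principal value of eq. (23) [6-1]. Moreover, eq. (24) is an even power series in $r$. So $V_{\rm UV}(r;T)$ reproduces eq. (1), with $\Lambda\to\tilde\Lambda$, from a gauge-invariant cut-off.

### 6.2 All orders

Beyond this approximation, Sec. 4 shows that $\alpha_V$ is not a renormalon-free input to eq. (29). We replace it as follows. Fix an aspect ratio $\lambda>1$ and define, order by order in $\alpha$,

$$
\int d^3\vec r\ e^{-i\vec q\cdot\vec r}\,V_{\rm UV}(r;\lambda r)=-\frac{4\pi C_F\,\alpha_\lambda(q)}{q^2}. \tag{31}
$$

By (I), $\alpha_\lambda$ is an RG-invariant series with finite coefficients and no powers of $\ln\alpha$. Its ambiguity is the Fourier transform of eq. (7). The constant $\kappa$ contributes only at $\vec q=0$, and the next term gives $\Lambda^4/q^4$. Thus $\alpha_\lambda$ has no renormalon in $0<u<2$.

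Taking $a=\alpha_\lambda$ in eqs. (29) and (30), at any logarithmic order, we obtain

$$
\boxed{\ V_{\rm UV}(r;\lambda r)=\text{const.}+V_C^{(\lambda)}(r)+\sigma_\lambda\,r+\mathcal O(\Lambda^4r^3),\ } \tag{32}
$$

up to the truncation error of that order. The first non-perturbative correction is the gluon condensate term, which is also $\mathcal O(\Lambda^4r^3)$. There is no unknown $r^2$ term and no IR ambiguity in the linear term.

At large $\beta_0$ we can sum all orders. Dividing the sum of the integrands (23) and (24) by that of (23) gives

$$
\alpha_\lambda(q)=\frac{4\pi}{\beta_0}\int_0^\infty\!du\,\Big(\frac{\tilde\Lambda^2}{q^2}\Big)^{u}B_\lambda(u),\qquad
B_\lambda(u)=1-\frac{4\lambda^{2u-1}}{\sqrt\pi}\,\frac{\Gamma(2-u)}{\Gamma(\frac12-u)}\,S\Big(u,\frac1\lambda\Big). \tag{33}
$$

The poles of $S$ are cancelled by zeros of $1/\Gamma(\frac12-u)$. The sum over $n$ converges locally uniformly for $\lambda>1$. So $B_\lambda=\sum_nb_nu^n$ is analytic for $|u|<2$.

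The $n$-th term of $\alpha_\lambda$ is $(4\pi/\beta_0)\,b_n\,n!/\ln^{n+1}(q^2/\tilde\Lambda^2)$. By the residue theorem it contributes $\sigma_0b_n$ to $\sigma_\lambda$. The sum converges, and since $S(1,\rho)=0$,

$$
\sigma_\lambda=\sigma_0\,B_\lambda(1)=\sigma_0\qquad\text{for every }\lambda>1 . \tag{34}
$$

This completes (III).

We close with the limits of these results.

- The $\Lambda^3r^2$ physics of $V_{\rm QCD}$ is not predicted. It lies entirely in $V_{\rm IR}$, which is now unambiguous and measurable from Wilson loops. At lowest order, $V_{\rm IR}$ is a fraction $4/(3\pi\lambda^3)$ of the Coulomb term, or 1.6% for $\lambda=3$.
- Beyond large $\beta_0$, $\sigma_\lambda$ may depend on $\lambda$. We have not shown that its successive approximations converge, since singularities at negative $u$ are not removed.
- We have not computed $N_1$ at order $\beta_0^{-2}$. None of the conclusions depends on it.

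## 7 References and Relation to Earlier Work

### Sec. 1

Eqs. (1) and (29) are from the following lecture note, which also asks for a better IR subtraction at the end of its Sec. 9.

- [1-1] Y. Sumino, arXiv:1411.7853.

For higher logarithmic orders and principal-value summation:

- [1-2] Y. Sumino, hep-ph/0505034; H. Takaura, T. Kaneko, Y. Kiyo and Y. Sumino, arXiv:1808.01643; H. Takaura, arXiv:2002.00428.
- [1-3] C. Ayala, X. Lobregat and A. Pineda, arXiv:2005.12301.

The closest works are the next two. The first identifies the $N_2$ term of eq. (17) and states the open problem in its Sec. 3.5. The second cancels the $u=3/2$ renormalon at large $\beta_0$ for $\Delta V\gg\Lambda$, leaving the $N_2$ term uncancelled. Neither finds the singularity at $u=1$.

- [1-4] Y. Sumino and H. Takaura, arXiv:2001.00770.
- [1-5] H. Takaura, arXiv:1712.05435.

### Sec. 2

The effective theory, its RG equation, the correlator and the renormalon framework are taken from:

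- [2-1] N. Brambilla, A. Pineda, J. Soto and A. Vairo, hep-ph/9907240.
- [2-2] A. Pineda and J. Soto, hep-ph/0007197.
- [2-3] M. Eidemüller and M. Jamin, hep-ph/9709419; V. Braun, K. Chetyrkin and B. Kniehl, arXiv:2103.09478.
- [2-4] M. Beneke, hep-ph/9807443.
- [2-5] C. Bauer, G. Bali and A. Pineda, arXiv:1111.3946.

### Sec. 3

The renormalization, positivity and OPE of Wilson loops are known. Our contribution is to use them as a complete subtraction scheme for $V_S$.

- [3-1] R. Brandt, F. Neri and M. Sato, Phys. Rev. D 24 (1981) 879.
- [3-2] K. Osterwalder and E. Seiler, Ann. Phys. 110 (1978) 440.
- [3-3] M. Shifman, Nucl. Phys. B 173 (1980) 13.

### Sec. 4

The octet renormalon is studied in [4-1]. The logarithm in eq. (20) appears in [4-2] as the running of a residual mass, treated there only to first order in $\Lambda$. Median summation is reviewed in [4-3]. A non-perturbative linear term of order $\alpha_s$ was proposed, by a different argument, in [4-4].

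- [4-1] G. Bali and A. Pineda, hep-ph/0310130.
- [4-2] N. Brambilla, X. Garcia i Tormo, J. Soto and A. Vairo, arXiv:0906.1390.
- [4-3] I. Aniceto and R. Schiappa, arXiv:1308.1115.
- [4-4] Yu. Simonov, hep-ph/9902233.

### Secs. 5 and 6

The function $h(u)$, and hence the values of $N_0$ and $N_2$ in eq. (27), are implicit in the ultrasoft Borel transform of [5-1]. The relation between Borel sums and momentum integrals is derived in [6-1].

- [5-1] Y. Sumino, hep-ph/0403242.
- [6-1] P. Ball, M. Beneke and V. Braun, hep-ph/9502300.

## Appendix A: The Rectangular Loop at Large $\beta_0$

At leading order in $1/\beta_0$, $\ln W$ is given by the exchange of one dressed gluon. Longitudinal terms vanish on a closed contour. The remaining propagator, including $g^2$, is $\delta_{\mu\nu}\,d(x^2)$ with

$$
d(x^2)=\frac4{\beta_0}\int_0^\infty\!du\,\Big(\frac{\tilde\Lambda}2\Big)^{2u}\frac{\Gamma(1-u)}{\Gamma(1+u)}\,(x^2)^{u-1}.
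$$

We compute at fixed $u$ in the strip $\tfrac12<{\rm Re}\,u<\tfrac32$ and then continue analytically.

Let $F(\ell,s)=\int_0^\ell d\tau\int_0^\ell d\tau'\,d\big((\tau-\tau')^2+s^2\big)$. Only parallel sides contribute, so

$$
-\ln W=C_F\big[F(T,0)-F(T,r)+F(r,0)-F(r,T)\big].
$$

Differentiating gives

$$
V_{\rm UV}=C_F\Big\{2\int_0^T\!d\tau\,\big[d(\tau^2)-d(\tau^2+r^2)\big]-\partial_TF(r,T)\Big\}.
$$

As $T\to\infty$, the last term vanishes and the first is a beta-function integral, which yields eq. (23).

For the difference $V_{\rm UV}-V_S$, set $p=u-1$ and expand in $r/T$:

$$
-2\int_T^\infty\!d\tau\,\big[\tau^{2p}-(\tau^2+r^2)^p\big]=\sum_{n\ge1}\binom pn\frac{2\,r^{2n}\,T^{2p-2n+1}}{2n-2p-1},
$$

$$
\partial_T\int_0^r\!d\tau\!\int_0^r\!d\tau'\,\big[(\tau-\tau')^2+T^2\big]^p=\sum_{n\ge1}\binom pn\frac{2\,r^{2n}\,T^{2p-2n+1}}{2n-1}.
$$

Subtracting the second line from the first produces the factor $4p/[(2n-1)(2n-2p-1)]$. With $p\,\Gamma(1-u)=-\Gamma(2-u)$, this gives eq. (24).

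Finally, the self-energy of an adjoint line of length $t$ multiplies $\mathcal G$ by $\exp[-\tfrac12C_AF(t,0)]$. The exponent is

$$
-\frac{4C_A}{\beta_0}\int_0^\infty\!du\,\Big(\frac{\tilde\Lambda t}2\Big)^{2u}\frac{\Gamma(1-u)}{\Gamma(1+u)\,2u\,(2u-1)},
$$

where the pole at $u=0$ is removed by renormalization. The residue at $u=\tfrac12$ is $-2C_A\tilde\Lambda t/\beta_0$. This produces the factor $e^{\pm i\delta t}$ of eq. (5), with the same $\delta$ that eq. (27) obtains from $\Delta V$, and so confirms eq. (14) independently.
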